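# Power Iteration with Random Weights Attains the Optimal Matrix-Vector Exponent for the $2\to4$ Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well the hypercontractive norm
$$\|A\|_{2\to q}=\max_{\|x\|_2=1}\|Ax\|_q,\qquad q>2,$$
of an $n\times d$ matrix can be estimated from adaptive products with $A$ and $A^\top$. For $q=4$ and $n\ge d^2$, we show that the best approximation factor achievable with $d^{o(1)}$ products is $d^{1/8\pm o(1)}$. A power iteration with random row weights achieves $O(d^{1/8})$ with $O(\log d)$ products, and hence in nearly linear time. The previous algorithm with this factor takes time $O(n^2d^2+nd^3)$ [HT26]. Conversely, every randomized algorithm making $T$ products has approximation factor $\Omega(d^{1/8}/\sqrt T)$.

More generally, we determine the optimal exponent, for matrices of every shape, whenever $q$ is even or $q\le4$. It is $\frac14-\frac1{2q}$ for even $q$, and $\frac{(q-2)(6-q)}{8q}$ for $2<q\le4$. For the remaining $q$, our upper and lower bounds on the exponent differ by at most $\frac1{8q}$.

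## 1 Introduction

Norm estimation is a basic primitive of numerical computation. The matrices involved are often inverses, spectral projectors or Jacobians, which are cheap to apply and expensive to write down. For this reason, the classical estimators for induced norms [Boy74, Hig92] are built around multiplication by $A$ and $A^\top$.

The *matrix-vector product model* [SWYZ19] formalizes this kind of access. A query is either a *right query* $x\mapsto Ax$ or a *left query* $v\mapsto A^\top v$. Queries may be adaptive and randomized, answers are exact, and all other computation is free. Tight lower bounds are known in this model for spectral problems and linear systems [SAR18, BN23, DEM26]. Those problems are invariant under rotations on both sides, and Krylov methods solve them optimally. An $\ell_q$ norm singles out a basis, so an algorithm can also profit from nonlinear entrywise operations on its answers.

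We focus on the $2\to q$ norm for $q>2$. It measures the largest $q$-th moment of the rows of $A$ in any direction. It is closely tied to small-set expansion, to testing quantum separability, and to robust statistics [BBH+12, HT26]. We call an algorithm a *$\gamma$-approximation* if, for every $A\in\mathbb R^{n\times d}$, with probability at least $2/3$ it outputs a number $\widehat N$ with
$$\|A\|_{2\to q}\le\widehat N\le\gamma\|A\|_{2\to q}.$$

Consider the central case $q=4$, $n=d^2$. Steinberg [Ste05] obtained the factor $d^{1/4}$ by interpolating between the spectral norm and the largest row norm. Both can be estimated from $O(\log d)$ products. Guth, Maldague and Urschel [GMU25] improved the factor to $O(d^{1/6})$, and Hopkins and Tiegel [HT26] recently reached $d^{1/8}$. Both improvements run a separate computation for each of the $n$ rows. We know of no earlier algorithm that beats interpolation with few products, and of no adaptive lower bound that excludes a constant factor. This leaves the following question.

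> *What is the best approximation to the $2\to q$ norm that a small number of matrix-vector products can give?*

### 1.1 Our Results

| Reference | Factor | Cost |
|---|---|---|
| Interpolation [Ste05] | $O(d^{1/4})$ | $O(\log d)$ products |
| Row test vectors [GMU25] | $O(d^{1/6})$ | multiplies $A$ by all $n$ rows |
| Partial contractions [HT26] | $d^{1/8}$ | time $O(n^2d^2+nd^3)$ |
| Theorem 1.1 | $\Omega(d^{1/8}/\sqrt T)$ | any algorithm with $T$ products |
| Theorem 1.2 | $5d^{1/8}$ | $O(\log d)$ products, nearly linear time |

*Table 1: Estimating the $2\to4$ norm when $n=d^2$.*

Fix a real number $q>2$, and write $q=j+\theta$ with $j$ an even integer and $0\le\theta<2$. Define
$$D=\min\{d,n^{2/q}\},\qquad \beta(q)=\frac14-\frac1{2q}+\frac{\theta(2-\theta)}{8q},\qquad
\beta_*(q)=\begin{cases}\beta(q),&q\le4,\\ \frac14-\frac1{2q},&q\ge4.\end{cases}$$
For $q\le4$ the formula simplifies to $\beta(q)=\frac{(q-2)(6-q)}{8q}$. Our first result is an unconditional lower bound.

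**Theorem 1.1 (Lower Bound for the $2\to q$ Norm).** *For every $q>2$ there is $c_q>0$ such that any $\gamma$-approximation on $n\times d$ matrices that makes at most $T\ge1$ queries satisfies*
$$\gamma\ge c_q\,D^{\beta_*(q)}/\sqrt T.$$

Our second result is an algorithm.

**Theorem 1.2 (Upper Bound for the $2\to q$ Norm).** *For every $q>2$ there is an $O_q(D^{\beta(q)})$-approximation that makes $O_q(\log 2D)$ queries and succeeds with probability at least $9/10$. For even $q$ the factor is at most $5D^{1/4-1/(2q)}$.*

**Remark (On Optimality).** If $q$ is even or $q\le4$, then $\beta_*=\beta$. In these cases, no algorithm with $O(\log D)$ queries improves on Theorem 1.2 by more than $O_q(\sqrt{\log D})$. An improvement by $D^{\delta}$ requires $\Omega_q(D^{2\delta})$ queries. The optimal exponent is not monotone in $q$: it equals $1/8$ at both $q=3$ and $q=4$, and is larger in between.

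**Remark (Time and Space).** On an explicit matrix, the algorithm uses $O_q((\operatorname{nnz}(A)+n+d)\log 2D)$ operations on real numbers. It can also be run in $O_q(\log 2D)$ passes over the rows while storing $O_q(d)$ numbers.

**Remark (Comparison to Prior Work).** For even $q$ we match the factor of [HT26] up to a constant. Their algorithm also returns a vector attaining the estimate, which ours does not. For $n\le d^{q/2}$ and arbitrary $q$, [GMU25] gives $O(D^{(q-2)/(4(q-1))})$. Our exponent is smaller for every $q>3$. For $2<q<3$ theirs is smaller, so in that range Theorem 1.1 separates algorithms with $D^{o(1)}$ products from polynomial-time algorithms. In particular, it is not a statement about computational hardness.

The lower bound extends to other induced norms, including the matrix $p$-norms of [Boy74, Hig92].

**Corollary 1.3 (Other Induced Norms).** *Let $2\le p\le\infty$ and $2<q<\infty$. Any algorithm that estimates $\|A\|_{p\to q}$ on $n\times n$ matrices with $T$ queries has approximation factor $\Omega_q(n^{2\beta_*(q)/q}/\sqrt T)$.*

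### 1.2 Open Problems

**Open Question 1 (Non-even $q>4$).** In this range we do not determine the exponent. It lies between $\beta_*(q)$ and $\beta(q)\le\beta_*(q)+\frac1{8q}$. Is the term $\theta(2-\theta)$ necessary, as it is for $q<4$?

**Open Question 2 (Finding a Witness).** Can $D^{o(1)}$ products produce a unit vector $x$ with $\|Ax\|_q\ge D^{-\beta(q)-o(1)}\|A\|_{2\to q}$?

## 2 Technical Overview

This section explains the arguments informally for $q=4$ and $n=d^2$. The proofs are in Sections 5–7.

### 2.1 Hard Instance and the Sensing Game

We take a Gaussian matrix and replace its image of a hidden direction $w$ by a vector $z$ with a few large entries. The entries of $z$ have variance exactly $1$ and fourth moment about $\lambda\gg1$. This multiplies the $2\to4$ norm by about $\lambda^{1/4}$.

A random unit vector $x$ has overlap $b\approx d^{-1/2}$ with $w$, so $y=Ax$ looks like $bz$ plus standard Gaussian noise. Since the variances match, the linear part of the posterior mean of $z$ is the same as for a Gaussian matrix. The first discrepancy is cubic in $y$, and its Euclidean norm is about $\sqrt n\,\lambda b^3$. A linear measurement of $z$ has noise of order $1$, so it cannot detect this discrepancy when $\lambda\ll\sqrt d$. This is the origin of the factor $d^{1/8}$.

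We prove this for a *sensing game*, in which a player sees one noisy copy of $z$ and then makes $T$ adaptive linear measurements of $z$.

### 2.2 Lifting Sensing Lower Bounds to Matrix-Vector Lower Bounds

Suppose we stop an algorithm as soon as the span of its right queries has overlap more than about $\sqrt{T/d}$ with $w$. We show that a player of the sensing game who knows $w$ can simulate the stopped algorithm exactly. All the right queries together consume one noisy copy of $z$. Each left query consumes one linear measurement.

On a Gaussian matrix, the algorithm learns nothing about $w$ and is rarely stopped. The sensing bound transfers this behavior to the planted matrix. We therefore never have to track the overlap under the planted distribution.

### 2.3 Power Iteration with Random Weights

Let $a_1,\dots,a_n$ be the rows of $A$, and let $N=\|A\|_{2\to4}$. For independent Gaussian vectors $g,g'$, consider
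$$M=A^\top\operatorname{diag}(Ag\circ Ag')A,$$
where $\circ$ is the entrywise product. Applying $M$ to a vector costs four products. We run the power method with a fresh copy of $M$ at every step.

In mean square, the iterate grows at rate $\rho=\|\mathbb E[M\otimes M]\|^{1/2}$. Testing on the maximizer gives $\rho\ge N^4$, and Hölder's inequality gives $\rho\le\sqrt d\,N^4$. After $t$ steps the iterate is multilinear in $O(t)$ Gaussian vectors, so its length is likely to be within $2^{O(t)}$ of its root mean square. Taking the $t$-th root, with $t\approx\log d$, recovers $\rho$ up to a constant.

For non-even $q$, we reweight the rows and interpolate between the two neighboring even exponents.

## 3 Additional Related Work

Simulating adaptive queries to a rotationally invariant matrix from Gaussian data is the technique behind the block Krylov reduction of [CDL+24, BN23]. Lemma 6.1 is a simulation of this type for matrices that are invariant on only one side. Measuring progress by the overlap with a planted direction goes back to [SAR18].

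Krishnan, Mohanty and Woodruff [KMW18] study non-adaptive sketches of induced norms, and Corollary 1.3 uses their reduction through Euclidean sections. Matrix-free estimation of the $2\to\infty$ norm is studied in [TFSR25].

Our hard distribution is an instance of non-Gaussian component analysis, or of the planted sparse vector problem. Lower bounds for these problems are known for statistical queries [DKS17], low-degree polynomials [MW21], bounded memory [DH22] and the FastICA iteration [RBG25]. The use of convexity of relative entropy against adaptive measurements follows [ACD13].

Random contractions of a tensor appear in [KN08], and certificates of the form $\sum_iM_i\otimes M_i$ appear in [HSS15]. The partial contraction in Lemma 7.2 is the one used in [HT26].

## 4 Preliminaries

We write $|x|$ for the Euclidean norm and $P_E$ for the orthogonal projector onto a subspace $E$. For a matrix, $\|\cdot\|_{\ell_q}$ is the entrywise $\ell_q$ norm and $\langle\cdot,\cdot\rangle$ is the Frobenius inner product. The letter $C$ denotes absolute constants, and $c_q,C_q$ denote positive constants depending only on $q$.

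**Gaussian Matrices.** A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries.

**Fact 4.1 (Chevet's Inequality; see [Ver18]).** *A standard Gaussian $G\in\mathbb R^{n\times d}$ satisfies $\mathbb E\|G\|_{2\to q}\le C_q(\sqrt d+n^{1/q})$.*

**Fact 4.2 (Gaussian Conditioning).** *Suppose a standard Gaussian matrix $H$ is queried adaptively. Let $E$ and $V$ be the spans of the right and left queries. Given the queries and answers, $(I-P_V)H(I-P_E)$ is a standard Gaussian map from $E^\perp$ to $V^\perp$.*

This follows by induction. In suitable orthonormal bases, a new query reveals one column or one row of the remaining block, and the rest of the block is independent of it.

**Fact 4.3 (Euclidean Sections [FLM77]).** *There is an absolute $c>0$ such that for $1\le r\le2$ and $d\le cn$, some $\Gamma\in\mathbb R^{d\times n}$ satisfies $|x|\le\|\Gamma^\top x\|_r\le2|x|$ for all $x$.*

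**Divergences.** We use the chain rule and convexity of the relative entropy $\mathrm{KL}$, the inequalities $2\,\mathrm{TV}^2\le\mathrm{KL}\le\chi^2$, and the formula
$$\mathrm{KL}\big(\mathcal N(\mu_0,\sigma_0^2)\,\|\,\mathcal N(\mu_1,\sigma_1^2)\big)=\frac12\Big(\frac{\sigma_0^2}{\sigma_1^2}-1-\log\frac{\sigma_0^2}{\sigma_1^2}\Big)+\frac{(\mu_0-\mu_1)^2}{2\sigma_1^2}.\tag{1}$$
Let $\varphi$ be the standard normal density. Let $\mathrm{He}_k$ be the Hermite polynomials, which are orthogonal in $L^2(\varphi)$ with squared norms $k!$.

**Fact 4.4 (Hermite Expansion).** *Let $X$ be bounded, or centered Gaussian with variance less than $1$. The sum of $X$ and an independent standard normal has density $\varphi\cdot\sum_k\mathbb E[X^k]\,\mathrm{He}_k/k!$, where the series converges in $L^2(\varphi)$.*

## 5 Lower Bound against Sensing Algorithms

**Definition 5.1 (Hard Distributions).** Let $\tau\ge1$ and $\varepsilon>0$ satisfy $\eta:=\varepsilon\tau^2\le1/2$. Let $\nu_0=\mathcal N(0,I_n)$. Let $\nu_1$ be the law of
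$$z=\sqrt{1-\eta}\,\zeta+s,$$
where $\zeta\sim\mathcal N(0,I_n)$ and, independently, each $s_i$ equals $\tau,-\tau,0$ with probabilities $\varepsilon/2,\varepsilon/2,1-\varepsilon$. For $h\in\{0,1\}$, let $\mathcal D_h$ be the law of
$$A=G(I-ww^\top)+zw^\top.$$
Here $G$ is standard Gaussian, $w$ is uniform on the unit sphere of $\mathbb R^d$, and $z\sim\nu_h$, all independent.

Under $\mathcal D_0$, the matrix $A$ is standard Gaussian and independent of $w$.

**Lemma 5.2 (Norm Gap).** *Suppose $n\le d^{q/2}$ and $\varepsilon n\ge1600$. Each of the following holds with probability at least $0.99$. Under $\mathcal D_0$, $\|A\|_{2\to q}\le C_q\sqrt d$. Under $\mathcal D_1$, $\|A\|_{2\to q}\ge\tau(\varepsilon n/8)^{1/q}$.*

*Proof.* The first claim follows from Fact 4.1 and Markov's inequality. For the second, note that $Aw=z$. The number of indices with $s_i=\tau$ and $\zeta_i\ge0$ is binomial with mean $\varepsilon n/4$. By Chebyshev's inequality, it is at least $\varepsilon n/8$ except with probability $16/(\varepsilon n)$. ∎

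**Definition 5.3 (Sensing Game).** In the $(T,b)$-sensing game a vector $z\in\mathbb R^n$ is hidden. A randomized player receives $y=bz+\xi$, where $\xi\sim\mathcal N(0,I_n)$ is independent of $z$. The player then makes at most $T$ adaptive exact measurements $\langle v,z\rangle$ and produces an output.

**Lemma 5.4 (Sensing is Hard).** *Let $n\ge2$ and $0<b\le1/\tau$. For any player, the laws $\mathsf P_0,\mathsf P_1$ of the output when $z\sim\nu_0$ and $z\sim\nu_1$ satisfy*
$$\mathrm{KL}(\mathsf P_0\|\mathsf P_1)\le C\Big(n\varepsilon^2\tau^8b^6+T\eta\,e^{2b\tau\sqrt{\log 2n}}\Big).\tag{2}$$

*Proof.* By convexity we may fix the player's coins. By Gram–Schmidt and padding, we may assume that the player makes exactly $\min\{T,n\}$ measurements, along orthonormal vectors $v_1,v_2,\dots$. We bound the divergence between the full transcripts.

Put
$$S^2=1+b^2(1-\eta)\in[1,2],\qquad u=y/S,\qquad\alpha=b\tau/S\le1.$$
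Then $1+b^2=S^2(1+\varepsilon\alpha^2)$. Under both hypotheses the $u_i$ are independent, and each is a standard normal plus an independent shift. Under $\nu_0$ the shift is $\mathcal N(0,\varepsilon\alpha^2)$. Under $\nu_1$ it is $bs_i/S\in\{0,\pm\alpha\}$, so $u_i$ has density $\varphi Z$ with
$$Z(x)=1-\varepsilon+\varepsilon e^{-\alpha^2/2}\cosh(\alpha x)\ge\tfrac12.$$

**Step 1: The noisy copy.** The two shifts are symmetric and have the same variance. By Fact 4.4 and $Z\ge1/2$, the $\chi^2$ divergence of one coordinate is at most
$$2\sum_{l\ge2}\frac{\big(\varepsilon\alpha^{2l}-(2l-1)!!\,(\varepsilon\alpha^2)^l\big)^2}{(2l)!}
\le2\sum_{l\ge2}\Big(\frac{\varepsilon^2\alpha^{4l}}{(2l)!}+(\varepsilon\alpha^2)^{2l}\Big)\le C\varepsilon^2\alpha^8.$$
Here we used $((2l-1)!!)^2\le(2l)!$ and $\varepsilon\le1/2$. Hence $y$ contributes at most $Cn\varepsilon^2\alpha^8$ to the relative entropy.

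**Step 2: The posteriors.** Under $\nu_0$, given $y$, we have $z\sim\mathcal N(\mu_0,\sigma_0^2I)$. Under $\nu_1$, given $y$ and $s$, we have $z\sim\mathcal N(\mu_1,\sigma_1^2I)$. The parameters are
$$\mu_0=\frac{by}{1+b^2},\quad\sigma_0^2=\frac1{1+b^2},\qquad\mu_1=\frac{s+b(1-\eta)y}{S^2},\quad\sigma_1^2=\frac{1-\eta}{S^2}.$$
Direct calculation gives $\sigma_1^2\ge1/4$ and $\sigma_0^2/\sigma_1^2=(1-\eta/S^2)^{-1}\in[1,1+2\eta]$, as well as
$$\Delta:=\mu_1-\mu_0=\frac1{S^2}\Big(s-\varepsilon\tau\frac{\alpha u}{1+\varepsilon\alpha^2}\Big).$$

Let $\mathbb E_s$ denote expectation over the law of $s$ given $y$ under $\nu_1$. Under this law the $s_i$ are independent, and Bayes' rule gives
$$\mathbb E_s s_i=\varepsilon\tau\frac{e^{-\alpha^2/2}\sinh(\alpha u_i)}{Z(u_i)},\qquad\mathbb E_s s_i^2\le2\eta\,e^{\alpha|u_i|}.\tag{3}$$
Since $\alpha\le1$ and $\varepsilon\le1/2$, Taylor expansion yields
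$$|e^{-\alpha^2/2}\sinh(\alpha x)-\alpha x|\le2\alpha^3e^{|x|},\qquad|Z(x)-1-\varepsilon\alpha^2|\le2\alpha^2e^{|x|}.$$
The terms linear in $\alpha$ therefore cancel in $\mathbb E_s\Delta_i$, leaving
$$|\mathbb E_s\Delta_i|\le4\varepsilon\tau\alpha^3(1+|u_i|)e^{|u_i|}\le4\varepsilon\tau\alpha^3e^{2|u_i|}.\tag{4}$$

**Step 3: The measurements.** Fix $y$. Let $\mathsf Q_0$ be the law of the answers when $z\sim\mathcal N(\mu_0,\sigma_0^2I)$, and let $\mathsf Q_{1,s}$ be their law when $z\sim\mathcal N(\mu_1,\sigma_1^2I)$. In either case, given the earlier answers, the $t$-th answer is $\mathcal N(\langle\mu_h,v_t\rangle,\sigma_h^2)$ for the corresponding $h$. Convexity, the chain rule and (1) give
$$\mathrm{KL}(\mathsf Q_0\,\|\,\mathbb E_s\mathsf Q_{1,s})\le T\eta+2\,\mathbb E_s\,\mathbb E_{\mathsf Q_0}\sum_t\langle\Delta,v_t\rangle^2.$$
The law $\mathsf Q_0$ does not depend on $s$, so we may exchange the two expectations. For fixed orthonormal vectors $v_t$, independence of the $s_i$ and (3) give
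$$\mathbb E_s\sum_t\langle\Delta,v_t\rangle^2\le|\mathbb E_s\Delta|^2+T\max_i\operatorname{Var}_s(\Delta_i)\le|\mathbb E_s\Delta|^2+2T\eta\max_ie^{\alpha|u_i|}.$$

Finally, average over $y$ under $\nu_0$, where each $u_i$ is a centered Gaussian of variance at most $2$. By (4), $\mathbb E|\mathbb E_s\Delta|^2\le Cn\varepsilon^2\tau^2\alpha^6$. With $k=\sqrt{\log2n}/\alpha\ge1$, Jensen's inequality gives
$$\mathbb E\max_ie^{\alpha|u_i|}\le\big(2n\,e^{k^2\alpha^2}\big)^{1/k}=e^{2\alpha\sqrt{\log2n}}.$$
Adding the contribution of Step 1, and using $\alpha\le b\tau$ and $b\le1$, proves (2). ∎

## 6 Lower Bound against Adaptive Matrix-Vector Algorithms

### 6.1 Reducing Adaptive Queries to Sensing

Fix a unit vector $w$ and a number $b>0$. The *stopped run* of an algorithm proceeds as usual, with one exception. Before a right query is answered, let $X$ be the span of all right queries so far, including this one. If
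$$|P_Xw|^2>\frac{b^2}{1+b^2},$$
then the run halts with output $\bot$.

**Lemma 6.1 (Simulation).** *For every algorithm with at most $T$ queries and every $w$, there is a player of the $(T,b)$-sensing game with the following property. For every fixed $z$, the player's output has the same law as the output of the stopped run on $G(I-ww^\top)+zw^\top$.*

*Proof.* Let $H=G(I-ww^\top)$, viewed as a standard Gaussian map from $w^\perp$ to $\mathbb R^n$.

**Normalizing the queries.** A query in the span of earlier queries of its type can be answered by linearity, so we ignore such queries. We may also take the left queries to be orthonormal. Let $V$ be their span.

As long as the run has not stopped, $w\notin X$. Thus $X$ is the graph of a linear functional on its projection $E\subseteq w^\perp$. Applying Gram–Schmidt in $E$, we may replace the right queries by vectors $e_k+b_kw$, where the $e_k$ are orthonormal in $w^\perp$.

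Let $B=\sum_kb_k^2$. If $B>0$, then $x=\sum_kb_k(e_k+b_kw)\in X$ satisfies $\langle x,w\rangle^2/|x|^2=B/(1+B)$. The stopping rule therefore guarantees
$$\sum_kb_k^2\le b^2.\tag{5}$$

**The law of the next answer.** The answers are $Y_k=He_k+b_kz$ for right queries and $H^\top v+\langle v,z\rangle w$ for left queries. For fixed $z$ and $w$, they carry the same information as $HP_E$ and $P_VH$, so Fact 4.2 applies. Given the past, the answer to a new right query is distributed as
$$P_VHe_k+b_kP_Vz+(I-P_V)(b_kz+\xi_k).\tag{6}$$
The answer to a new left query $v$ is distributed as
$$\sum_k\big(\langle Y_k,v\rangle-b_k\langle v,z\rangle\big)e_k+(I-P_E-ww^\top)\xi'+\langle v,z\rangle w.\tag{7}$$
Here $\xi_k$ and $\xi'$ are fresh standard Gaussian vectors.

The player can sample (7) using the single measurement $\langle v,z\rangle$. The earlier left answers determine $P_VH$ and $P_Vz$. To sample (6), the player thus only needs a vector $b_kz+\xi_k$ with fresh noise.

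**Splitting the noisy copy.** The player maintains a vector $y'=b'z+\xi$, where $b'=(b^2-\sum_{i<k}b_i^2)^{1/2}$ and $\xi$ is a standard Gaussian independent of the simulated past. Initially $y'=y$.

At the $k$-th right query, set $c=b_k/b'$, or $c=0$ if $b'=0$. By (5), $|c|\le1$. The player draws a fresh standard Gaussian $\xi''$ and forms
$$cy'+\sqrt{1-c^2}\,\xi''\qquad\text{and}\qquad\sqrt{1-c^2}\,y'-c\,\xi''.$$
The number $c$ is determined by the past. Given the past, the noise terms of these two vectors are therefore independent standard Gaussians. Their signal terms are $b_kz$ and $(b'^2-b_k^2)^{1/2}z$. The player uses the first vector in (6) and keeps the second as the new $y'$.

Every simulated answer has the correct conditional law, and the player can check the stopping rule because it knows $w$. ∎

### 6.2 The Matrix-Vector Lower Bound

*Proof of Theorem 1.1.* By padding with zero rows and columns, we may replace $d$ by $\lfloor D\rfloor$ and then $n$ by $\lfloor d^{q/2}\rfloor$. Since $\gamma\ge1$, after decreasing $c_q$ we may assume that $d$ is sufficiently large in terms of $q$ and that
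$$T\le d^{2\beta_*(q)}\le\sqrt d.$$
Set $b^2=200T/d\le1$, and let $c_0>0$ be a small absolute constant. We will choose $\tau,\varepsilon$ so that Lemmas 5.2 and 5.4 apply, the right side of (2) is at most $0.02$, and
$$\varepsilon\tau^q\ge c_q\,d^{q\beta_*(q)}\,T^{-q/2}.\tag{8}$$

**Case 1: $q\ge4$.** Take $\tau=1/b$ and $\varepsilon=c_0b/\sqrt n$. Then $n\varepsilon^2\tau^8b^6=c_0^2$. Since $\sqrt n\ge d$,
$$T\eta=\frac{c_0T}{b\sqrt n}\le\sqrt{T/d}\le d^{-1/4}.$$
As $e^{2\sqrt{\log2n}}=d^{o(1)}$, the second term of (2) tends to zero. Also $\varepsilon n\ge c_0\sqrt d\to\infty$. Finally,
$$\varepsilon\tau^q=c_0b^{1-q}/\sqrt n\ge c_q\,d^{(q-2)/4}\,T^{-(q-1)/2},$$
which implies (8).

**Case 2: $2<q<4$.** Take $\tau^4=d^{3-q/2}/T\ge1$ and $\varepsilon=c_0/(T\tau^2)$, so that $T\eta=c_0$. Then
$$n\varepsilon^2\tau^8b^6=n\eta^2\tau^4b^6\le200^3c_0^2.$$
The bound $T\le d^{2\beta(q)}$ gives
$$(b\tau)^4=200^2\,T\,d^{1-q/2}\le200^2\,d^{-3(q-2)^2/(4q)}.$$
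Hence $b\tau\sqrt{\log2n}\to0$, and the second term in the parentheses of (2) is at most $2c_0$. The same calculation shows $T\le d^{(q-2)/2}$, so
$$\varepsilon n\ge\tfrac{c_0}2\,d^{3(q-2)/4}/\sqrt T\to\infty.$$
Finally,
$$\varepsilon\tau^q=\eta\tau^{q-2}=c_0\,d^{(q-2)(6-q)/8}\,T^{-(q+2)/4},$$
which implies (8) because $(q+2)/4\le q/2$.

**From estimation to testing.** Let $C_q$ be the constant of Lemma 5.2. Say that the algorithm *accepts* if $\widehat N\le\gamma C_q\sqrt d$. Under $\mathcal D_0$ it accepts with probability at least $2/3-0.01$.

Under $\mathcal D_0$, the span $X$ of all its right queries is independent of $w$ and has dimension at most $T$. Hence $\mathbb E|P_Xw|^2\le T/d$. The stopping threshold is at least $100T/d$, so the run is stopped with probability at most $0.01$.

By Lemmas 6.1 and 5.4, applied for each $w$, the outputs of the stopped runs under $\mathcal D_0$ and $\mathcal D_1$ are within total variation distance $0.1$. Whenever the stopped run accepts, so does the original run. The algorithm therefore accepts under $\mathcal D_1$ with probability at least $2/3-0.12>1/2$.

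On the other hand, under $\mathcal D_1$ we have $\widehat N\ge\tau(\varepsilon n/8)^{1/q}$ with probability at least $2/3-0.01>1/2$. These two events intersect, so
$$\gamma C_q\sqrt d\ge\tau(\varepsilon n/8)^{1/q}.$$
Since $n^{1/q}\ge\sqrt d/2$, the theorem follows from (8). ∎

*Proof of Corollary 1.3.* We may assume that $n$ is large in terms of $q$. Let $d=\lfloor n^{2/q}\rfloor$, let $p',q'$ be the conjugate exponents, and take $\Gamma$ from Fact 4.3 with $r=p'$. For $A\in\mathbb R^{n\times d}$, the quantity
$$\|A\Gamma\|_{p\to q}=\max_{\|v\|_{q'}=1}\|\Gamma^\top A^\top v\|_{p'}$$
lies between $\|A\|_{2\to q}$ and $2\|A\|_{2\to q}$. A query to $A\Gamma$ costs one query to $A$, so Theorem 1.1 applies. ∎

## 7 Upper Bounds for the $2\to q$ Norm

Let $N=\|A\|_{2\to q}$ and $\lambda=q/(q-2)$. Recall that $q=j+\theta$.

> **Algorithm 7.1 (Power Iteration with Random Weights).**
>
> **Input:** Query access to $A\in\mathbb R^{n\times d}$, and $q>2$. Set $t=\lceil\log_2\min\{n,d\}\rceil+7$.
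>
> 1. If $\theta=0$, set $r_i=1$ for all $i$. Otherwise, draw a standard Gaussian matrix $G$ with $\kappa=\lceil4\lambda\rceil+1$ columns, and let $r_i$ be the length of the $i$-th row of $AG$.
> 2. For each $m\in\{j,j+2\}$, or only for $m=j$ if $\theta=0$:
>    - Set $\omega_i=r_i^{\,q-m}$, with $\omega_i=0$ if $r_i=0$. Draw $y_0\sim\mathcal N(0,I_d)$.
>    - For $k=1,\dots,t$, draw fresh $g_1,\dots,g_{m-2}\sim\mathcal N(0,I_d)$ and compute
>    $$y_k=A^\top\big(\omega\circ Ag_1\circ\cdots\circ Ag_{m-2}\circ Ay_{k-1}\big).$$
>    - Set $\widehat\rho_m=4^m|y_t|^{1/t}$.
>
> **Output:** $\widehat N=\big(\widehat\rho_j^{\;1-\theta/2}\,\widehat\rho_{j+2}^{\;\theta/2}\big)^{1/q}$, omitting the second factor if $\theta=0$.

Zero rows play no role, and the output is $0$ when $A=0$. We therefore assume that every row $a_i$ is nonzero, so that all $r_i>0$ almost surely.

Condition on $r$. Each step multiplies the iterate by an independent copy of the symmetric matrix
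$$M=\sum_i\omega_i\langle a_i,g_1\rangle\cdots\langle a_i,g_{m-2}\rangle\,a_ia_i^\top.$$
Define the self-adjoint operator $\Psi_m(Y)=\mathbb E[MYM]$ on $\mathbb R^{d\times d}$, and let $\rho_m=\|\Psi_m\|^{1/2}$. Expanding the expectation gives
$$\langle\Psi_m(Y),Y'\rangle=\sum_{i,l}\omega_i\omega_l\langle a_i,a_l\rangle^{m-2}\,(a_i^\top Ya_l)(a_i^\top Y'a_l).\tag{9}$$
We first compare $\rho_m$ with $N$, and then show that the iteration estimates $\rho_m$.

**Lemma 7.2 (Growth Rates Dominate the Norm).** *For any positive $r$, we have $N^q\le\rho_j^{1-\theta/2}\rho_{j+2}^{\theta/2}$.*

*Proof.* Let $x$ be a unit vector with $\|Ax\|_q=N$. Take $Y=Y'=xx^\top$ in (9), and pair the resulting tensor with the unit tensor $x^{\otimes(m-2)}$. This gives
$$\rho_m\ge\Big|\sum_i\omega_i\langle a_i,x\rangle^2a_i^{\otimes(m-2)}\Big|\ge\sum_ir_i^{q-m}\langle a_i,x\rangle^m.$$
This proves the claim when $\theta=0$. Otherwise, apply Hölder's inequality to the sum over $i$ of
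$$|\langle a_i,x\rangle|^q=\big(r_i^{\theta}\langle a_i,x\rangle^j\big)^{1-\theta/2}\big(r_i^{\theta-2}\langle a_i,x\rangle^{j+2}\big)^{\theta/2}.\qquad∎$$

For the reverse direction we need the classical tensorization property of the $2\to q$ norm; see [Bec75].

**Lemma 7.3 (Tensorization).** *For every $Y\in\mathbb R^{d\times d}$,*
$$\|AYA^\top\|_{\ell_q}\le N\Big(\sum_i|Y^\top a_i|^q\Big)^{1/q}\le N^2\|Y\|_F.$$

*Proof.* The $i$-th row of $AYA^\top$ is the transpose of $AY^\top a_i$, which gives the first inequality. Let $Y_1,\dots,Y_d$ be the columns of $Y$. The triangle inequality in $\ell_{q/2}$ gives
$$\Big(\sum_i|Y^\top a_i|^q\Big)^{2/q}\le\sum_k\|AY_k\|_q^2\le N^2\|Y\|_F^2.\qquad∎$$

**Lemma 7.4 (Upper Bound on the Growth Rates).** *For each $m$ used by the algorithm, with probability at least $0.99$ over $r$,*
$$\rho_m\le C_q\,N^q\,D^{(q-2)/4+\max\{q-m,0\}/4}.$$
*For even $q$, this always holds with $C_q=1$.*

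*Proof.* Let $U_{il}=\omega_i\omega_l\langle a_i,a_l\rangle^{m-2}$. Apply Hölder's inequality to (9) with exponents $\lambda,q,q$, and then apply Lemma 7.3. This gives
$$\rho_m^2\le N^4\|U\|_{\ell_\lambda}.\tag{10}$$

We first consider weights given by the exact row norms. Define
$$K_{il}=|\langle a_i,a_l\rangle|,\qquad L_{il}=|a_i||a_l|,\qquad U^\circ_{il}=L_{il}^{q-m}K_{il}^{m-2}.$$
Let $R=(\sum_i|a_i|^q)^{1/q}$. Lemma 7.3 with $Y=I$ gives $R\le N\sqrt d$. Since each $|a_i|\le N$, we also have $R\le Nn^{1/q}$. Thus $R\le N\sqrt D$, and
$$\|K\|_{\ell_q}\le NR\le N^2\sqrt D,\qquad\|L\|_{\ell_q}=R^2\le N^2D.$$
If $m\ge q$, then $K_{il}\le L_{il}$ implies $U^\circ_{il}\le K_{il}^{q-2}$, so $\|U^\circ\|_{\ell_\lambda}\le\|K\|_{\ell_q}^{q-2}$. If $m\le q$, Hölder's inequality gives $\|U^\circ\|_{\ell_\lambda}\le\|L\|_{\ell_q}^{q-m}\|K\|_{\ell_q}^{m-2}$. In both cases,
$$\|U^\circ\|_{\ell_\lambda}\le N^{2(q-2)}D^{(q-2)/2+\max\{q-m,0\}/2}.\tag{11}$$

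For even $q$ we have $U=U^\circ$, and (10) and (11) finish the proof. Otherwise $r_i=|a_i|\chi_i$, where each $\chi_i$ has the chi distribution with $\kappa$ degrees of freedom. Then $U_{il}=U_{il}^\circ(\chi_i\chi_l)^{q-m}$. By Cauchy–Schwarz,
$$\mathbb E\|U\|_{\ell_\lambda}^\lambda\le\|U^\circ\|_{\ell_\lambda}^\lambda\;\mathbb E\chi_1^{2\lambda(q-m)}.$$
The last moment is finite because $2\lambda|q-m|<\kappa$, and it depends only on $q$ and $m$. Markov's inequality, (10) and (11) now give the claim. ∎

It remains to show that a single trajectory reveals the growth rate.

**Lemma 7.5 (Multilinear Small-Ball Bound).** *Let $F$ be a nonzero multilinear function of $\ell$ independent standard Gaussian vectors, with values in a Euclidean space. Then*
$$\mathbb E|F|^{-1/2}\le2^\ell\,(\mathbb E|F|^2)^{-1/4}.$$

*Proof.* For $\ell=1$, the singular value decomposition shows that $|F|^2/\mathbb E|F|^2$ is a convex combination of squares of standard normals. The claim follows from the convexity of $x\mapsto x^{-1/4}$ and the fact that, for $g\sim\mathcal N(0,1)$,
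$$\mathbb E|g|^{-1/2}=2^{-1/4}\,\Gamma(1/4)/\sqrt\pi<2.$$
For $\ell>1$, integrate out the last argument using this case. We obtain
$$\mathbb E|F|^{-1/2}\le2\,\mathbb E\|F(g_1,\dots,g_{\ell-1},\cdot)\|_F^{-1/2}.$$
The matrix on the right is multilinear in $\ell-1$ vectors and has the same second moment as $F$. Induction completes the proof. ∎

**Lemma 7.6 (Estimating the Growth Rate).** *Given $r$, with probability at least $1-2^{1-t}$ we have $\rho_m\le\widehat\rho_m\le2\cdot4^m\rho_m$.*

*Proof.* Write $y_t=Wy_0$ with $W=M_t\cdots M_1$. Then $\mathbb E[WYW^\top]=\Psi_m^t(Y)$. Put $\sigma^2=\mathbb E|y_t|^2=\mathbb E\|W\|_F^2$.

Let $Y$ be an eigenvector of $\Psi_m$ with $\|Y\|_F=1$ and eigenvalue $\pm\rho_m^2$. Then
$$\rho_m^{2t}=|\mathbb E\langle WYW^\top,Y\rangle|\le\mathbb E\|W\|_{2\to2}^2\le\sigma^2.$$
Let $P$ be the projector onto the row space of $A$. Since $W=PWP$,
$$\sigma^2=\langle\Psi_m^t(P),P\rangle\le\operatorname{rank}(A)\,\rho_m^{2t}\le2^t\rho_m^{2t}.$$
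By Markov's inequality, $|y_t|^2\le2^t\sigma^2\le(2\rho_m)^{2t}$ except with probability $2^{-t}$.

The vector $y_t$ is multilinear in $\ell=(m-2)t+1$ Gaussian vectors. Lemma 7.5 and Markov's inequality give $|y_t|\ge4^{-\ell-t}\sigma$ except with probability $2^{-t}$. As $\ell+t\le mt$, this implies $|y_t|\ge(4^{-m}\rho_m)^t$. Taking $t$-th roots proves both bounds. ∎

*Proof of Theorem 1.2.* Each step of the iteration uses $m\le q+2$ queries, and Step 1 uses at most $\kappa$. Since $\min\{n,d\}\le D^{q/2}$, the total is $O_q(\log2D)$.

The conclusions of Lemmas 7.4 and 7.6 hold for all values of $m$ used, except with probability $0.02+2\cdot2^{-6}<0.1$. On this event, Lemma 7.2 gives $\widehat N\ge N$. In the other direction,
$$\widehat N^q\le2\cdot4^q\,\rho_j^{1-\theta/2}\rho_{j+2}^{\theta/2}\le2\cdot4^q\,C_q\,N^q\,D^{\frac{q-2}4+\frac\theta4\left(1-\frac\theta2\right)}=2\cdot4^q\,C_q\,N^q\,D^{q\beta(q)}.$$
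For even $q$ we have $C_q=1$ and $4\cdot2^{1/q}<5$. ∎

## References

- [ACD13] E. Arias-Castro, E. Candès, M. Davenport. On the fundamental limits of adaptive sensing. *IEEE Trans. Inform. Theory*, 2013.
- [BBH+12] B. Barak, F. Brandão, A. Harrow, J. Kelner, D. Steurer, Y. Zhou. Hypercontractivity, sum-of-squares proofs, and their applications. *STOC*, 2012.
- [Bec75] W. Beckner. Inequalities in Fourier analysis. *Ann. of Math.*, 1975.
- [BN23] A. Bakshi, S. Narayanan. Krylov methods are (nearly) optimal for low-rank approximation. arXiv:2304.03191.
- [Boy74] D. Boyd. The power method for $\ell^p$ norms. *Linear Algebra Appl.*, 1974.
- [CDL+24] S. Chewi, J. de Dios Pont, J. Li, C. Lu, S. Narayanan. Query lower bounds for log-concave sampling. *J. ACM*, 2024.
- [DEM26] M. Dereziński, E. Epperly, R. Meyer. The matrix-vector complexity of $Ax=b$. *COLT*, 2026.
- [DH22] R. Dudeja, D. Hsu. Statistical-computational trade-offs in tensor PCA and related problems via communication complexity. arXiv:2204.07526.
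- [DKS17] I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*, 2017.
- [FLM77] T. Figiel, J. Lindenstrauss, V. Milman. The dimension of almost spherical sections of convex bodies. *Acta Math.*, 1977.
- [GMU25] L. Guth, D. Maldague, J. Urschel. Estimating the matrix $p\to q$ norm. *SIAM J. Matrix Anal. Appl.*, 2025.
- [Hig92] N. Higham. Estimating the matrix $p$-norm. *Numer. Math.*, 1992.
- [HSS15] S. Hopkins, J. Shi, D. Steurer. Tensor principal component analysis via sum-of-squares proofs. *COLT*, 2015.
- [HT26] S. Hopkins, S. Tiegel. Algorithms with polynomially-improved approximation factors for the $2\to q$ norm, and applications. arXiv:2605.25303.
- [KMW18] A. Krishnan, S. Mohanty, D. Woodruff. On sketching the $q$ to $p$ norms. arXiv:1806.06429.
- [KN08] S. Khot, A. Naor. Linear equations modulo 2 and the $L_1$ diameter of convex bodies. *SIAM J. Comput.*, 2008.
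- [MW21] C. Mao, A. Wein. Optimal spectral recovery of a planted vector in a subspace. arXiv:2105.15081.
- [RBG25] F. Ricci, L. Bardone, S. Goldt. Feature learning from non-Gaussian inputs: the case of independent component analysis in high dimensions. arXiv:2503.23896.
- [SAR18] M. Simchowitz, A. El Alaoui, B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. *STOC*, 2018.
- [Ste05] D. Steinberg. *Computation of matrix norms with applications to robust optimization*. Master's thesis, Technion, 2005.
- [SWYZ19] X. Sun, D. Woodruff, G. Yang, J. Zhang. Querying a matrix through matrix-vector products. *ICALP*, 2019.
- [TFSR25] A. Tsyganov, E. Frolov, S. Samsonov, M. Rakhuba. Matrix-free two-to-infinity and one-to-two norms estimation. arXiv:2508.04444.
- [Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
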